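\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Minimizers of every degree in every dimension]{Minimal $W^{s,\frac ns}$-harmonic maps of every degree in every dimension, for small $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\ge2$ and $d\in\mathbb Z$. We prove that for all sufficiently small $s>0$ the $W^{s,\frac ns}$-energy attains its infimum among maps $\Sn\to\Sn$ of degree $d$. For $d=1$ this answers a question of Mironescu for small $s$ in all these dimensions.

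To do so we identify the limit $s\to0$. Minimizers take almost all their values near the $n+2$ vertices of a regular simplex, and the normalized least energy converges to that of a M\"obius invariant problem for weighted partitions. We show that minimizing partitions have flat interface points, and that two of them can be glued at such points with a strict gain of energy. This excludes bubbling.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A conformally invariant energy need not attain its infimum in a homotopy class, because a minimizing sequence may split into bubbles. The theory of Sacks and Uhlenbeck \cite{SU} provides minimizers in a generating set of classes, but it does not say which classes these are. We study this question for maps $u\colon\Sn\to\Sn$, $n\ge2$, and the energy
\[
E_p(u):=\int_{\Sn}\int_{\Sn}\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\,dx\,dy,\qquad p=\frac ns,\quad s\in(0,1).
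\]
Let $\#_sd$ be the infimum of $E_p$ over the maps of degree $d$ in $W^{s,\frac ns}(\Sn,\Sn)$. Smooth maps are dense in each degree. The Sacks--Uhlenbeck theory for $E_p$ is due to Mazowiecka and Schikorra. We use the following form of it.

\begin{theorem}[{\cite[Lemma 7.7]{MS}, \cite[Proposition 2.2]{MS2}}]\label{th:MS}
We have $\#_s(a+b)\le\#_sa+\#_sb$ for all integers $a,b$. If $\#_sd$ is not attained, then for every $\eps>0$ there are nonzero integers $a,b$ with $a+b=d$ and $\#_sa+\#_sb\le\#_sd+\eps$.
\end{theorem}

Hence some nonzero degree contains a minimizer. This leaves open even the case $d=1$, which is Mironescu's question \cite{Mi}, see \cite[Section 1]{MS}: degree one could split into the degrees $3$ and $-2$. Our main result excludes all such splittings when $s$ is small.

\begin{theorem}\label{th:main}
Let $n\ge2$ and $d\in\mathbb Z$. There is $s_0=s_0(n,d)>0$ such that $\#_sd$ is attained for every $s\in(0,s_0)$.
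\end{theorem}

The local energy $\int|\nabla u|^n$ behaves differently. For $n\ge3$ and $|d|\ge2$ it has no minimizer, since a minimizer would be conformal.

Theorem~\ref{th:main} follows from a description of the limit $s\to0$. Put $N:=n+2$. Fix the vertices $a_0,\dots,a_{n+1}\in\Sn$ of a regular simplex, so that
\[
a_i\cdot a_j=-\frac1{N-1},\qquad |a_i-a_j|=\ell:=\sqrt{\frac{2N}{N-1}}\qquad(i\ne j).
\]
A \emph{weighted partition} $\cP$ consists of a measurable partition of $\Sn$ into \emph{colors} $\Omega_0,\dots,\Omega_{n+1}$, and of measurable \emph{weights} $g_{ij}$, $i\ne j$, such that
\[
g_{ij}=0\ \text{ off }\Omega_i,\qquad 0<g_{ij}<\infty\ \text{ and }\ \prod_{j\ne i}g_{ij}=1\ \text{ on }\Omega_i .
\]
Its energy is
\[
\cE(\cP):=\iint G\,dL,\qquad G(x,y):=\sum_{i\ne j}g_{ij}(x)g_{ji}(y),\qquad dL:=\frac{dx\,dy}{|x-y|^{2n}}.
\]
Partitions of finite energy have a degree, defined in Section~\ref{s:prelim}. Let $\mu_d$ be the infimum of $\cE$ in degree $d$.

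\begin{theorem}\label{th:limit}
Let $n\ge2$, and let $a,b,d$ be nonzero integers.
\begin{enumerate}
\item $0<\mu_d<\infty$, and $\mu_d$ is attained.
\item $\ell^{-n/s}\,\#_sd\to\mu_d$ as $s\to0$.
\item $\mu_{a+b}<\mu_a+\mu_b$.
\item Let $s_k\to0$ and let $u_k$ be minimizers of degree $d$. Up to a subsequence, M\"obius transformations of the domain and rotations of the target, $u_k\to\sum_ia_i\chi_{\Omega_i}$ in $L^1$, where the $\Omega_i$ are the colors of a minimizer for $\mu_d$.
\end{enumerate}
\end{theorem}

In particular, for small $s$ the minimizers of degree one are not M\"obius maps, and $\#_sd<|d|\,\#_s1$ for each fixed $|d|\ge2$. Our threshold $s_0$ comes from compactness. It is not explicit, we do not prove that it is independent of $d$, and we do not settle Mironescu's question for $s\ge s_0$.

\subsection*{Outline and strategy of the proof}
Suppose that $u=a_i+\ell^2w/p$ on $\Omega_i$, with $w\perp a_i$. Then $\ell^{-p}|u(x)-u(y)|^p$ tends to $G(x,y)$, with $g_{ij}=e^{-w\cdot a_j}$. Section~\ref{s:limit} turns this into upper and lower bounds. The difficulty in the upper bound is to cross from one vertex to another at cost $O(\ell^p)$, along strata of all codimensions. We do this with a contracting flow on the faces of the simplex, which works in every dimension.

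In Section~\ref{s:reg} we prove that the energy density of a minimizing partition is an $A_1$ weight, and we find a ball in which exactly two colors meet. In Section~\ref{s:flat} we show that the interface has a flat blow-up at most scales. In Section~\ref{s:glue} we join two minimizers through a neck which contains this flat interface. They then share a piece of interface which each had to pay for separately, and an explicit computation shows that this lowers the energy. The theorems are proved in Section~\ref{s:exist}.

\subsection*{Remarks on earlier work}
The closest results concern $n=1$, where the problem is \cite[Open Problems 23 and 24]{BM}. Existence in degree one for $s$ near $\frac12$ is proved in \cite{MS2}, where the limit $s\to0$ is also proposed for study. Martino, Mazowiecka and Schikorra \cite{MMS2} proved that Blaschke products minimize in every degree for $s\ge\frac14$. They also showed \cite{MMS1} that the identity does not minimize for $s<\frac18$. Their existence proofs identify the minimizers. We know of no published existence result in a prescribed nonzero degree for $n\ge2$ and $s<1$.

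The length $\ell$ is the optimal threshold, found by Nguyen \cite{Ng}, in the degree estimate of Bourgain, Brezis and Nguyen \cite{BBN}. Detecting the degree by zeros of averages comes from those works. Our random perturbations are a form of the Federer--Fleming averaging argument. The reflected competitor in Section~\ref{s:flat} is modeled on the one used by Caffarelli, Roquejoffre and Savin \cite{CRS} for nonlocal minimal surfaces. Excluding bubbles by a strict gluing inequality is the classical strategy of Brezis and Coron \cite{BC}.

\subsection*{Notation}
The measure $L$ is M\"obius invariant, so we freely identify $\Sn$ with $\R^n\cup\{\infty\}$. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. These constants never depend on $p$. The \emph{fraction} of color $i$ in a ball $B$ is $f_i(B):=|\Omega_i\cap B|/|B|$, and $\lambda B$ is the concentric ball dilated by $\lambda$.

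\section{Preliminaries on weighted partitions}\label{s:prelim}

Let $\HH$ be the open unit ball of $\R^{n+1}$ with its hyperbolic metric. For $z\in\HH$ let $\nu_z$ be the image of normalized surface measure under a M\"obius map sending $0$ to $z$. If $u\colon\Sn\to\Sn$ is continuous, then $\hat u(z):=\int u\,d\nu_z$ extends $u$ continuously to $\overline\HH$. Hence $\deg u$ is the Brouwer degree $\deg(\hat u,\HH,0)$. For a weighted partition we set
\begin{equation}\label{eq:U}
U(z):=\sum_i\nu_z(\Omega_i)a_i,\qquad\text{so that}\qquad U(z)\cdot a_j=\frac{N\nu_z(\Omega_j)-1}{N-1}.
\end{equation}

\begin{lemma}\label{la:colors}
For $\eta>0$ there is $\eps(\eta)>0$ with the following property. Suppose that $\nu_z(\Omega_i\cap V)\ge\eta$ for all $i$, or that $V$ is a ball and $f_i(V)\ge\eta$ for all $i$. Then $\iint_{V\times V}G\,dL\ge\eps(\eta)$.
\end{lemma}
\begin{proof}
By invariance we may take $z=0$, respectively a ball of unit size. If $x_i\in\Omega_i\cap V$, then $\prod_{i\ne j}G(x_i,x_j)=1$, so $\sum_{i\ne j}G(x_i,x_j)\ge1$. Average over the points $x_i$.
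\end{proof}

Let $\cE(\cP)<\infty$ and $\eta>0$. By absolute continuity of the integral, every sufficiently small ball has a color of fraction less than $\eta$. Likewise, for every $z$ sufficiently close to $\partial\HH$ some color has $\nu_z$-measure less than $\eta$. On
\[
Z(\cP):=\{z\in\HH:\ |U(z)|\le\tfrac1{2N}\}
\]
all colors have $\nu_z$-measure at least $\frac1{2N}$, by \eqref{eq:U}. So $Z(\cP)$ is compact, and we define
\[
\deg\cP:=\deg(U,\HH,0).
\]
If $\deg\cP\ne0$, then all colors have positive measure. Finite energy then gives $g_{ij}\in L^1(\Sn)$, and the product constraint gives $\log g_{ij}\in L^1(\Omega_i)$.

Energy and degree are invariant under orientation preserving M\"obius maps and even permutations of the colors. They are also invariant under the \emph{gauge transformations}
\begin{equation}\label{eq:gauge}
g_{ij}\mapsto t_{ij}g_{ij},\qquad t_{ij}>0,\quad t_{ij}t_{ji}=1,\quad\prod_{j\ne i}t_{ij}=1 .
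\end{equation}
Finally, $w\mapsto(e^{-w\cdot a_j})_{j\ne i}$ is a bijection from $a_i^\perp$ onto the positive vectors with product one.

\section{The limit $s\to0$}\label{s:limit}

\subsection{A flow on the faces of the simplex}
Put $\sigma:=n+\frac12$ and $\theta:=\sigma/(n+1)<1$. Let
\[
\mathcal D:=\{\delta\in[0,1]^N:\ \min_j\delta_j=0,\ \max_j\delta_j=1\}.
\]
If $\delta_i$ is the only vanishing coordinate of $\delta$, we say that $\delta$ has color $i$, and we put $\Pi(\delta):=\prod_{j\ne i}\delta_j^{-\theta/2}$.

\begin{lemma}\label{la:flow}
For $p\ge N$ there is a continuous map $\Phi_p\colon\mathcal D\to\Sn$ with the following properties.
\begin{enumerate}
\item If $\delta_j=1$, then $\Phi_p(\delta)\cdot a_j<0$.
\item If $\delta,\delta'$ each have a color, then
\[
|\Phi_p(\delta)-\Phi_p(\delta')|^p\lesssim\ell^p|\delta-\delta'|^\sigma\,\Pi(\delta)\Pi(\delta').
\]
\item If $\delta$ has color $i$, then $\Phi_p(\delta)=a_i+\ell^2w/p+O(p^{-2})$ as $p\to\infty$, where $w\perp a_i$ and $e^{-w\cdot a_j}=\delta_j^{\sigma/2}\Pi(\delta)$ for $j\ne i$.
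\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a set of $m$ colors, $1\le m<N$. Let $\Delta_F$ be the set of unit vectors $b=\sum_{i\in F}t_ia_i$ with $t_i\ge0$, and let $o_F$ be its center. The quantity $T(b):=\sum t_i\ge1$ does not depend on $F$, and
\begin{equation}\label{eq:T}
T(b)=\sqrt{\tfrac{m(N-1)}{N-m}}\ b\cdot o_F\ \text{ on }\Delta_F,\qquad b\cdot b'\ge-\frac{T(b)T(b')}{N-1}\ \text{ on }\Sn\times\Sn .
\end{equation}
The bounded vector field $X_F(b):=o_F/(b\cdot o_F)-b$ on $\Delta_F$ moves $b$ along a geodesic towards $o_F$. Along its flow,
\begin{gather}
(T^2)^{\displaystyle\cdot}=2\Big(\frac{m(N-1)}{N-m}-T^2\Big)\le\frac{2N(m-1)}{N-m},\label{eq:Tdot}\\
(b\cdot b')^{\displaystyle\cdot}=\frac{b'\cdot o_F}{b\cdot o_F}+\frac{b\cdot o_F}{b'\cdot o_F}-2b\cdot b'\ge2(1-b\cdot b').\label{eq:contr}
\end{gather}
The second inequality says that $|b-b'|$ decays at least at rate one.

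For $0\le t<1$ let $F_t:=\{j:\delta_j\le t\}$ and $m_t:=|F_t|$. Solve
\[
t\,\partial_tb=\frac\theta p\,(N-m_t)\,X_{F_t}(b),\qquad b(t)=o_{F_0}\ \text{ for small }t,
\]
and set $\Phi_p(\delta):=b(1)$. The sets $F_t$ increase, so $b(t)\in\Delta_{F_t}$. This gives (1).

For (2), let primes refer to $\delta'$ and put $h:=\max_j|\delta_j-\delta'_j|$. By \eqref{eq:Tdot},
\[
T(b(h))^2\le1+\frac{2N\theta}p\int_0^h(m_t-1)\frac{dt}t .
\]
Since $|b-b'|^2\le2+(T(b)^2+T(b')^2)/(N-1)$ by \eqref{eq:T}, we get
\begin{equation}\label{eq:far}
|b(h)-b'(h)|\le\ell\exp\Big(\frac\theta{2p}\int_0^h(m_t+m'_t-2)\frac{dt}t\Big).
\end{equation}
For $t\ge h$ put
\[
Y(t):=\exp\Big(\frac\theta p\int_h^t\Big(N-\frac{m_r+m'_r}2\Big)\frac{dr}r\Big)\le\frac th .
\]
Where $F_t=F'_t$, the function $Y|b-b'|$ is nonincreasing by \eqref{eq:contr}. The other times form a set of length at most $Nh$, and there its derivative is at most $CY/(pt)\le C/(ph)$. Hence
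\begin{equation}\label{eq:near}
Y(1)\,|b(1)-b'(1)|\le|b(h)-b'(h)|+C/p .
\end{equation}
Now $\log\Pi(\delta)=\frac\theta2\int_0^1(m_t-1)\frac{dt}t$ and $\theta(N-1)=\sigma$. So \eqref{eq:far} and \eqref{eq:near} give (2). Inequality \eqref{eq:near} holds for all $\delta,\delta'\in\mathcal D$, and $Y(1)\ge h^{-\theta/p}$. This proves continuity.

For (3), let $a_j^\top$ be the projection of $a_j$ onto $a_i^\perp$. For $i\in F$ we have $(N-m)X_F(a_i)=(N-1)\sum_{j\in F\setminus\{i\}}a_j^\top$. Therefore $\ell^2w=\sigma\sum_{j\ne i}\log(1/\delta_j)\,a_j^\top$. For $j,k\ne i$, the product $a_j^\top\cdot a_k$ equals $\frac{\ell^2}2(1-\frac1{N-1})$ if $j=k$, and $-\frac{\ell^2}{2(N-1)}$ otherwise. This gives (3).
\end{proof}

Let $\xi$ be uniformly distributed in $[0,\frac1{8N}]^N$. To $\lambda\in\R^N$ with $\max\lambda-\min\lambda\ge\frac1{2N}$ we associate the point $\delta\in\mathcal D$ given by
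\begin{equation}\label{eq:delta}
\delta_j:=\min\Big\{1,\ 4N\big(\max_k(\lambda_k+\xi_k)-\lambda_j-\xi_j\big)\Big\}.
\end{equation}
It is a Lipschitz function of $\lambda$, and $\delta_j=1$ whenever $\lambda_j\le\max\lambda-\frac1{2N}$. Almost surely it has a color. Since $\theta<1$, integrating first in the variables $\xi_j$, $j\ne i$, on the event that the color is $i$ gives
\begin{equation}\label{eq:Pi}
\EE\,\Pi(\delta)^2\lesssim1 .
\end{equation}

\subsection{Smoothing of partitions}
Let $X=\R^n$ and let $\rho\ge0$ be bounded and $\frac12$-Lipschitz, or let $X=\Sn$ and let $\rho$ be a small constant. Put $O:=\{\rho>0\}$ and $B^x:=B(x,\rho(x))$. Let $\cP$ be a weighted partition, possibly of infinite energy, with $\log g_{ij}$ locally integrable on $\Omega_i$. Assume that
\begin{equation}\label{eq:hyp}
\min_if_i(B^x)\le\tfrac1{2N}\qquad\text{for all }x\in O.
\end{equation}
Let $\lambda_i(x):=f_i(B^x)$, and let $\bar g_{ij}(x)$ be the geometric mean of $g_{ij}$ over $\Omega_i\cap B^x$. For $x\notin O$, averages over $B^x$ mean values at $x$. Define $\delta(x)$ by \eqref{eq:delta}. The random partition $\tilde\cP$ gives $x$ the color $i$ of $\delta(x)$ and the weights
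\[
\tilde g_{ij}(x):=\bar g_{ij}(x)\,\delta_j(x)^{\sigma/2}\,\Pi(\delta(x)).
\]
Their product is one, and $\tilde\cP=\cP$ outside $O$. Note that $\lambda_i(x)\ge\frac1{2N}$ for the new color $i$ of $x$.

\begin{lemma}\label{la:smooth}
Let $\bar G(x,y)$ be the average of $G$ over $B^x\times B^y$. Then $\EE\,\tilde G\lesssim\bar G$, and for $0<r\le\infty$
\[
\EE\iint_{\substack{O\times X\\|x-y|<r}}\tilde G\,dL\lesssim\iint_{\substack{O\times X\\|x-y|<r+2\sup\rho}}\frac{G(x,y)\,dx\,dy}{(|x-y|+\rho(x)+\rho(y))^{2n}} .
\]
\end{lemma}

\begin{proof}
Put $h:=\min\{1,|x-y|/(\rho(x)+\rho(y))\}$. Then $|\delta(x)-\delta(y)|\lesssim h$. If $x,y$ receive colors $i\ne j$, it follows that $\delta_j(x),\delta_i(y)\lesssim h$. Jensen's inequality gives $\bar g_{ij}(x)\bar g_{ji}(y)\lesssim\bar G(x,y)$. So \eqref{eq:Pi} and the Cauchy--Schwarz inequality yield $\EE\,\tilde G\lesssim h^\sigma\bar G$.

Now apply Fubini's theorem. If $x\in O$ and $x'\in B^x$, then $\rho(x')\approx\rho(x)$ and $|x-x'|<2\rho(x')$. Thus the coefficient of $G(x',y')$ is at most a constant times the average of $h^\sigma|x-y|^{-2n}$ over $B(x',2\rho(x'))\times B(y',2\rho(y'))$, restricted to points with $\rho(x)\approx\rho(x')$ and $\rho(y)\approx\rho(y')$. Put $R:=\rho(x')+\rho(y')$. If $|x'-y'|\ge4R$, this average is $\lesssim|x'-y'|^{-2n}$. Otherwise average first over the larger of the two balls. Since $\sigma>n$, the result is $\lesssim R^{-2n}$.
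\end{proof}

\subsection{The upper bound}
\begin{proposition}\label{pr:upper}
For every $d$ we have $\#_sd\le C(n,d)\,\ell^p$ for $p\ge N$. If $\cE(\cP)<\infty$ and $\deg\cP=d\ne0$, then $\limsup_{s\to0}\ell^{-p}\#_sd\le\cE(\cP)$.
\end{proposition}

\begin{proof}
If $\lambda$ is a Lipschitz function on $\Sn$ as in \eqref{eq:delta}, then \eqref{eq:Pi} and $\sigma>n$ give
\begin{equation}\label{eq:major}
\iint|x-y|^\sigma\,\Pi(\delta(x))\Pi(\delta(y))\,dL<\infty\qquad\text{for almost every }\xi .
\end{equation}
For the first claim take a smooth $v$ of degree $d$ and $\lambda_j:=v\cdot a_j$. The least $\lambda_j(x)$ is at most $-\frac1{N-1}$, and the largest is positive. By Lemma~\ref{la:flow}(1), $v(x)$ and $\Phi_p(\delta(x))$ lie in a common open hemisphere. So $\Phi_p\circ\delta$ has degree $d$, and Lemma~\ref{la:flow}(2) bounds its energy.

For the second claim, smooth $\cP$ with a constant $\rho\to0$. Condition \eqref{eq:hyp} holds by Lemma~\ref{la:colors}. At Lebesgue points $\EE\,\tilde G\to G$. Also $\EE\,\tilde G\lesssim\bar G$, and $\bar G\to G$ in $L^1(dx\,dy)$. So the expected energy on $\{|x-y|\ge r\}$ converges to that of $\cP$. Lemma~\ref{la:smooth} makes the rest small with $r$. Given $\eps>0$, we can therefore fix a small $\rho$ and a $\xi$ such that $\cE(\tilde\cP)<\cE(\cP)+\eps$ and \eqref{eq:major} holds.

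Write $\bar g_{ij}=e^{-W_i\cdot a_j}$ with $W_i\perp a_i$. The field $W_i$ is continuous on $\{\lambda_i\ge\frac1{2N}\}$. Replace it by a uniformly close Lipschitz field $\Sn\to a_i^\perp$, keeping the strict inequality for $\cE(\tilde\cP)$. Choose a Lipschitz map $W$ on $\Sn\times\Sn$ with $W(x,a_i)=W_i(x)$. Put $v_p:=\Phi_p\circ\delta$, and let $u_p$ be the radial projection onto $\Sn$ of $v_p+\ell^2W(\cdot,v_p)/p$. Then
\[
|u_p(x)-u_p(y)|\le(1+C/p)\max\{|v_p(x)-v_p(y)|,\tfrac12|x-y|\}.
\]
Hence $\ell^{-p}|u_p(x)-u_p(y)|^p$ is dominated by a multiple of the integrand in \eqref{eq:major}. By Lemma~\ref{la:flow}(3) it converges to $\tilde G$ almost everywhere. Thus $\ell^{-p}E_p(u_p)\to\cE(\tilde\cP)$.

It remains to find the degree. Let $z=(1-\rho)x$. On $B^x$ the measure $\nu_z$ is comparable to normalized volume. For small $\rho$ some color $j$ has arbitrarily small $\nu_z$-measure, uniformly in $x$. Then $U(z)\cdot a_j<0$ and $\lambda_j(x)\le\frac1{2N}$, so also $v_p(x)\cdot a_j<0$. Hence $v_p$ has degree $\deg\cP$, and so has $u_p$ for large $p$.
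\end{proof}

\subsection{Compactness and the lower bound}
\begin{proposition}\label{pr:compact}
Let $p_k\to\infty$, and let $u_k\colon\Sn\to\Sn$ be continuous with $E_{p_k}(u_k)\le C\ell^{p_k}$. Along a subsequence there are weighted partitions $\cP^1,\dots,\cP^J$ of positive energy, $J\ge0$, such that
\[
\deg u_k=\sum_l\deg\cP^l,\qquad\sum_l\cE(\cP^l)\le\liminf_{k\to\infty}\ell^{-p_k}E_{p_k}(u_k).
\]
For each $l$, suitable M\"obius reparametrizations and rotations of $u_k$ converge in $L^1$ to $\sum_ia_i\chi_{\Omega^l_i}$.
\end{proposition}

\begin{proof}
We pass to subsequences freely, and write $F_k(b,b'):=(|b-b'|/\ell)^{p_k}$.

\emph{Step 1. One bubble.} Assume $\hat u_k(0)=0$. The distributions of $u_k$ converge to a measure with barycenter $0$ whose support has diameter at most $\ell$. By Carath\'eodory's theorem, $0=\sum t_ib_i$ is a convex combination of $N$ points of the support. For any such combination of unit vectors we have Jung's identity
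\begin{equation}\label{eq:jung}
\sum_{i\ne j}t_it_j\big(|b_i-b_j|^2-\ell^2\big)=\ell^2\Big(\sum_it_i^2-\frac1N\Big)\ge0 .
\end{equation}
So the $b_i$ form a regular simplex, and after a rotation $b_i=a_i$. Next,
\begin{equation}\label{eq:trans}
\min_i|b-a_i|\lesssim\max_j\big(|b-a_j|-\ell\big)\qquad(b\in\Sn).
\end{equation}
Indeed, the right side is positive outside the solid simplex, and near $a_i$ it grows linearly because the $a_j^\top$ positively span $a_i^\perp$. Hence the limit measure lives on the vertices, each with mass $1/N$.

By Chebyshev's inequality there are values $b_i^k\to a_i$ of $u_k$ such that $F_k(b_i^k,b_j^k)$ and $\int F_k(b_i^k,u_k)\,d\nu_0$ are bounded. Thus $|b_i^k-b_j^k|\le\ell+C/p_k$. Applying \eqref{eq:jung} to these points, with $t_i\to1/N$, gives $|b_i^k-b_j^k|=\ell+O(1/p_k)$. After rotations tending to the identity we have $b_i^k=a_i+O(1/p_k)$.

Let $c_k(x)$ be the index of a vertex nearest to $u_k(x)$, and put $w_k:=p_k(u_k-a_{c_k})/\ell^2$. By \eqref{eq:trans},
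\[
|w_k|\lesssim1+\log^+\max_jF_k(b_j^k,u_k),
\]
so $w_k$ is bounded in $L^2$. The pairs $(c_k,w_k)$ generate a Young measure $(\pi_x)$ supported on $\{w\perp a_c\}$. In measure,
\[
F_k(u_k(x),u_k(y))-\chi_{\{c_k(x)\ne c_k(y)\}}\,e^{-w_k(x)\cdot a_{c_k(y)}-w_k(y)\cdot a_{c_k(x)}}\to0 .
\]
The values at $x$ and $y$ jointly generate $\pi_x\otimes\pi_y$. Put $\hat g_{ij}(x):=\int\chi_{\{c=i\}}e^{-w\cdot a_j}d\pi_x$. Lower semicontinuity gives, for measurable $V$,
\begin{equation}\label{eq:lsc}
\iint_{V\times V}\sum_{i\ne j}\hat g_{ij}(x)\hat g_{ji}(y)\,dL\le\liminf_k\iint_{V\times V}F_k(u_k(x),u_k(y))\,dL .
\end{equation}
We have $L(S\times S)=\infty$ whenever $|S|>0$. So for almost every $x$ the measure $\pi_x$ charges only one color. This defines the sets $\Omega_i$, and $u_k\to\sum a_i\chi_{\Omega_i}$ in $L^1$. On $\Omega_i$ put $g_{ij}:=\exp(-a_j\cdot\int w\,d\pi_x)\le\hat g_{ij}$. This is a weighted partition satisfying \eqref{eq:lsc} with $G$ on the left. Moreover $\hat u_k\to U$ locally uniformly. So $U(0)=0$, and the energy is at least $\eps(1/N)$ by Lemma~\ref{la:colors}.

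\emph{Step 2. All bubbles.} Let $z_k^1,\dots,z_k^J$ be zeros of $\hat u_k$ whose mutual hyperbolic distances diverge. Move $z_k^l$ to $0$ by a M\"obius map and apply Step 1 to obtain $\cP^l$. In this chart the other points converge to points of $\Sn$. Let $V^l$ be the complement of small caps around those limits. A divergent sequence of M\"obius maps converges to a constant locally uniformly away from one point. Hence the sets $V^l$, transported back to the original sphere, are disjoint for large $k$. Summing \eqref{eq:lsc} and shrinking the caps gives the energy inequality.

In particular $J$ is bounded, so we can take a maximal family. Then all zeros of $\hat u_k$ lie in hyperbolic balls of a fixed large radius around the $z_k^l$. Excision and locally uniform convergence give the formula for the degree.
\end{proof}

\section{Regularity theory for minimizing partitions}\label{s:reg}

In this section and the next, $\cP$ has finite energy and minimizes $\cE$ in a nonzero degree. We work in $\R^n$. Balls are always assumed to be sufficiently small, with centers in a fixed bounded set. Constants may depend on $\cP$ and on this set.

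\subsection{Step 1: The energy density}
Put $Kf(x):=\int f(y)|x-y|^{-2n}dy$ and $A_{ij}:=Kg_{ji}$.

\begin{lemma}\label{la:EL}
If $\cP'$ agrees with $\cP$ outside a small ball $B$, then $\cE(\cP')\ge\cE(\cP)$. Moreover, almost everywhere in $\Omega_i$ and for every $j\ne i$,
\begin{equation}\label{eq:EL}
g_{ij}A_{ij}=e:=\prod_{k\ne i}A_{ik}^{1/(n+1)} .
\end{equation}
\end{lemma}

\begin{proof}
There is $R=R(n)$ such that $\nu_z(B)\ge\frac1{8N}$ implies $\nu_z(RB)\ge1-\frac1{4N}$. Suppose $\cE(\cP')<\cE(\cP)$. Then both partitions have small energy on $RB\times RB$. By Lemma~\ref{la:colors}, on $Z(\cP)\cup Z(\cP')$ we have $\nu_z(B)<\frac1{8N}$, and hence $|U-U'|<\frac1{4N}$. So the set $\{|U|<\frac1{2N}\}$ contains all zeros of $U$ and $U'$, and $|U-U'|<|U|$ on its boundary. The degrees agree, which contradicts minimality.

The degree does not depend on the weights. The weights on $\Omega_i$ enter the energy only through $2\int\sum_jg_{ij}A_{ij}$. The inequality of arithmetic and geometric means gives \eqref{eq:EL}.
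\end{proof}

Thus $\int G(x,y)|x-y|^{-2n}dy=(n+1)e(x)$, and $e\in L^1(\R^n)$. For $B=B(x,r)$ put
\[
m(B):=\fint_Be,\qquad A_{ij}(B):=\int\frac{g_{ji}(y)\,dy}{(r+|x-y|)^{2n}},\qquad e_i(B):=\prod_{j\ne i}A_{ij}(B)^{1/(n+1)}.
\]
The numbers $A_{ij}(B)$ are bounded below and increase as $r$ decreases. Also
\begin{equation}\label{eq:low}
A_{ij}\ge A_{ij}(B)\ \text{ on }B,\qquad e\ge e_i(B)\ \text{ on }\Omega_i\cap B .
\end{equation}

\begin{lemma}\label{la:A1}
For every color $i$ we have $m(B)\lesssim e_i(B)$. Consequently $m(B)\lesssim\operatorname{ess\,inf}_Be$, and there is $\kappa>0$ such that
\begin{equation}\label{eq:RH}
\int_Se\lesssim\Big(\frac{|S|}{|B|}\Big)^\kappa\int_Be\qquad(S\subset B).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:cacc}
m(B)\le\tfrac12m(2B)+Ce_i(B).
\end{equation}
Indeed, iteration up to a fixed radius gives the first claim, because $e_i(2B)\le e_i(B)$. Then \eqref{eq:low} shows that $e$ is locally an $A_1$ weight, and \eqref{eq:RH} is the standard consequence of the reverse H\"older inequality \cite{CF}. Let $B=B(x,r)$. We choose a small $\zeta>0$, and then a small $\eta=\eta(\zeta)$.

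\emph{Case 1: $f_j(2B)\le\eta$ for some $j\ne i$.} Choose a sphere $S=\partial B'$, concentric with $B$, whose $\zeta r$-neighborhood $O$ lies in $2B\setminus B$ and satisfies $\int_Oe\lesssim\zeta\int_{2B}e$. Define $\cP'$ by giving $B'$ the color $i$ and the constant weights $e_i(B)/A_{ik}(B)$, $k\ne i$, and by $\cP'=\cP$ elsewhere. Smooth $\cP'$ with $\rho:=\frac12(\zeta r-\dist(\cdot,S))_+$.

Condition \eqref{eq:hyp} holds. A ball $B^y$ that meets $S$ has radius at least $\zeta r/3$, so the fraction of color $j$ in it is small. The other balls $B^y$ have only one color or are covered by Lemma~\ref{la:colors}.

For $y\in B'$ and $y'\notin B'$ we have $|y-y'|+\rho(y)\gtrsim\zeta(r+|x-y'|)$. Lemmas~\ref{la:EL} and~\ref{la:smooth} therefore give
\[
\int_Be\lesssim\iint_{(B'\cup O)\times\R^n}\frac{G'(y,y')\,dy\,dy'}{(|y-y'|+\rho(y)+\rho(y'))^{2n}}\lesssim\int_Oe+\zeta^{-2n}r^ne_i(B).
\]
For small $\zeta$ this is \eqref{eq:cacc}.

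\emph{Case 2: $f_j(2B)\ge\eta$ for all $j\ne i$.} Let $\gamma_{jk}$ be the arithmetic mean of $g_{jk}$ over $\Omega_j\cap2B$. Then $\prod_{k\ne j}\gamma_{jk}\ge1$. Finite energy gives $\gamma_{jk}\gamma_{kj}\lesssim1$ for $j,k\ne i$. Hence $\prod_{j\ne i}\gamma_{ji}\gtrsim1$. Since $r^nA_{ij}(B)\gtrsim\gamma_{ji}$, we get $r^ne_i(B)\gtrsim1\gtrsim\int_Be$.
\end{proof}

\subsection{Step 2: Growth of the energy}
For a set $F$ of $k\le3$ colors put
\[
q_k:=k(n+1)-\tbinom k2,\qquad\tau_k:=\frac n{q_k}\tbinom k2,\qquad S_F(B):=\prod_{i\in F,\ j\notin F}A_{ij}(B)^{1/q_k}.
\]
Thus $\tau_1=0$, $\tau_2=\frac n{2n+1}$ and $\tau_3=1$.

\begin{lemma}\label{la:growth}
Let $B$ have radius $r$, and let $\eta>0$.
\begin{enumerate}
\item $m(B)\lesssim r^{-\tau_k}S_F(B)$.
\item If $f_i(B)\ge\eta$ for $i\in F$, then $m(B)\ge c(\eta)\,r^{-\tau_k}S_F(B)$.
\item Let $\vartheta\in(0,1)$. If in addition $f_j(B)\le\eps(\eta,\vartheta)$ for $j\notin F$, then $S_F(\vartheta B)\le C_0(n)S_F(B)$.
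\end{enumerate}
\end{lemma}

\begin{proof}
Center $B$ at $0$ and put $\omega(y):=(r+|y|)^{-2n}$. Then $\omega(y)\omega(y')\lesssim|y-y'|^{-2n}(\omega(y)+\omega(y'))$. Lemma~\ref{la:A1} gives $m(2^lB)\lesssim m(B)$ up to a fixed radius. Hence, for all $i\ne j$,
\begin{equation}\label{eq:AA}
A_{ij}(B)A_{ji}(B)\lesssim\int e\,\omega\lesssim r^{-n}m(B).
\end{equation}
Suppose $f_i(B)\ge\eta$, and let constants depend on $\eta$. On half of $\Omega_i\cap B$ we have $e\lesssim m(B)\lesssim e_i(B)$. By \eqref{eq:EL} and \eqref{eq:low}, there $A_{ij}\approx A_{ij}(B)$ and $g_{ij}\approx m(B)/A_{ij}(B)$ for all $j$. Consequently
\begin{equation}\label{eq:AA2}
e_i(B)\approx m(B),\qquad A_{ij}(B)A_{ji}(B)\gtrsim r^{-n}m(B).
\end{equation}
Now (1) and (2) follow from Lemma~\ref{la:A1}, \eqref{eq:AA}, \eqref{eq:AA2} and the identity
\[
\prod_{i\in F}e_i(B)^{n+1}=S_F(B)^{q_k}\prod_{\{i,j\}\subset F}A_{ij}(B)A_{ji}(B).
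\]
For (3), let $i\in F$ and $j\notin F$. By \eqref{eq:EL}, \eqref{eq:low}, \eqref{eq:RH} and \eqref{eq:AA2},
\[
r^{-2n}\int_Bg_{ji}\le\frac{r^{-2n}}{A_{ji}(B)}\int_{\Omega_j\cap B}e\le C(\eta)f_j(B)^\kappa A_{ij}(B).
\]
So $A_{ij}(\vartheta B)\le\big(4^n+C(\eta)\vartheta^{-2n}f_j(B)^\kappa\big)A_{ij}(B)$.
\end{proof}

\subsection{Step 3: A ball with two colors}
Let $\Gamma\subset\Sn$ be the closed set of points that have no neighborhood with only one color, up to null sets.

\begin{lemma}\label{la:two}
The set $\Gamma$ is null. There is $\eta_1>0$ such that in every small ball centered on $\Gamma$ at least two colors have fraction $\ge\eta_1$. Some ball centered on $\Gamma$ contains exactly two colors.
\end{lemma}

\begin{proof}
We first show that rare colors stay rare. Let $|F|=k\in\{1,2\}$ and $\eta>0$. Fix $\vartheta$ with $C_0\le\vartheta^{-1/4}$, and fix $0<\eps<\min\{\eta,\frac1{2N}\}$ as in Lemma~\ref{la:growth}(3). Let $B_t:=B(x,t)$. Assume that for all $t\le r$
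\begin{equation}\label{eq:impl}
f_j(B_t)\le\eps\text{ for all }j\notin F\quad\Longrightarrow\quad f_i(B_t)\ge\eta\text{ for all }i\in F.
\end{equation}
We claim that there is $\eps'\in(0,\eps)$, independent of $x$ and $r$, such that
\begin{equation}\label{eq:rare}
\max_{j\notin F}f_j(B_r)\le\eps'\quad\Longrightarrow\quad\max_{j\notin F}f_j(B_t)<\eps\ \text{ for all }t\le r.
\end{equation}
Otherwise let $t<r$ be the largest radius with $f_j(B_t)=\eps$ for some $j\notin F$. Then $(r/t)^n\ge\eps/\eps'$. Iterating Lemma~\ref{la:growth}(3) between $r$ and $t$, and using (1) and (2), gives
\[
m(B_t)\le C(r/t)^{\tau_k+1/4}m(B_r).
\]
On the other hand, (1) and (2) for $F\cup\{j\}$, together with the monotonicity of $S_{F\cup\{j\}}$, give
\[
m(B_t)\ge c(\eps)(r/t)^{\tau_{k+1}}m(B_r).
\]
Since $\tau_{k+1}-\tau_k\ge\frac25$, this is impossible for small $\eps'$.

For $k=1$, condition \eqref{eq:impl} holds with $\eta=\frac12$. Put $\eta_1:=2^{-n}\eps'$. If all colors but one have fraction $\le\eta_1$ in $B(x,2r)$, then \eqref{eq:rare} applies at every point of $B(x,r)$. By Lebesgue's density theorem, $B(x,r)$ has only one color. This proves the first two assertions. From now on we take the $\Omega_i$ to be open, with union $\Sn\setminus\Gamma$.

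For $k=2$ and $x\in\Gamma$, condition \eqref{eq:impl} holds with $\eta=\eta_1$. Let $\eps'$ now be the corresponding constant. The set $\Gamma$ separates two balls of different colors. So a fixed compact part of it contains $\gtrsim r^{1-n}$ centers of disjoint balls of radius $r$. Suppose that in each of these balls three colors have fraction $\ge2^{-n}\eps'$. Then Lemma~\ref{la:growth}(2) bounds the integral of $e$ over their union from below, independently of $r$. This fails for small $r$, because $\Gamma$ is null.

We obtain $x\in\Gamma$, $r>0$ and a pair $F$ such that $f_j(B(x,r))\le2^{-n}\eps'$ for $j\notin F$. By \eqref{eq:rare}, these colors have upper density at most $\eps<\frac12$ at every point of $\Gamma\cap B(x,r/2)$. If such a color met $B(x,r/8)$ at a point $y$, it would have lower density at least $\frac12$ at a point of $\Gamma$ nearest to $y$. So $B(x,r/8)$ contains only the colors in $F$.
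\end{proof}

\section{Flat interface points}\label{s:flat}

\subsection{Normalization}
Put
\[
\tau:=\frac n{2n+1},\qquad\beta:=n\tau,\qquad q:=\frac n{n+1},\qquad\phi_0(x):=\operatorname{sign}(x_1)|x_1|^\beta .
\]
Then $2\beta=n-\tau$ and $q(n-\beta)=\beta$. Define $\Lambda>0$ by $K(\phi_0)_\mp=\Lambda|x_1|^{\beta-n}$ on $\{\pm x_1>0\}$.

After an even permutation, the two colors in Lemma~\ref{la:two} are $0$ and $1$. Choose a ball in $\Omega_0$ whose closure meets $\Gamma$ in exactly one point, lying in the two-color ball. Apply an orientation preserving M\"obius map so that
\begin{equation}\label{eq:touch}
0\in\Gamma,\qquad\big(\{x_1\ge0\}\cup\{\infty\}\big)\setminus\{0\}\subset\Omega_0 .
\end{equation}
Near $0$ the $2n$ functions $A_{ij}$, $i\le1<j$, are smooth and positive. We may also assume that
\begin{equation}\label{eq:norm}
A_{ij}(0)=\Lambda\qquad(i\le1<j).
\end{equation}
To see this, let $\alpha$ be the geometric mean of these $2n$ values, and apply \eqref{eq:gauge} with $t_{ij}:=A_{ij}(0)/\alpha$. The product constraints determine $t_{01}$ and $t_{10}$, and $t_{01}t_{10}=1$. For $j,k\ge2$ take $t_{jk}:=(t_{0j}t_{1j}/(t_{0k}t_{1k}))^{1/n}$. Then all $2n$ values equal $\alpha$, and a dilation turns $\alpha$ into $\Lambda$.

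Put $\phi:=g_{01}-g_{10}$, $b_i:=\prod_{j\ge2}A_{ij}^{1/n}$ and $D:=\dist(\cdot,\Gamma)$. In a fixed small ball $V$ around $0$, equation \eqref{eq:EL} reads
\begin{equation}\label{eq:scalar}
e=b_i|\phi|^{-1/n},\qquad|\phi|=(b_i/K\phi_\mp)^q\qquad\text{on }\Omega_i=\{\pm\phi>0\}.
\end{equation}

\begin{lemma}\label{la:bounds}
In $V$ we have $|\phi|\approx D^\beta$, and $|\nabla\phi|\lesssim|\phi|/D$ off $\Gamma$. For $x\in\Gamma\cap V$ and small $r$,
\begin{equation}\label{eq:mass}
\int_{B(x,r)}|\phi|^{-1/n}\approx r^{2\beta},
\end{equation}
and $\Omega_1\cap B(x,r)$ contains a ball of radius $c_1r$.
\end{lemma}

\begin{proof}
Near $0$ we have $S_{\{0,1\}}\approx1$. So Lemmas~\ref{la:growth} and~\ref{la:two} give $m(B(x,r))\approx r^{-\tau}$, which is \eqref{eq:mass}. Lemma~\ref{la:A1} then gives $e\gtrsim D^{-\tau}$, that is, $|\phi|\lesssim D^\beta$. If $y$ and $y'$ have opposite colors, then $D(y),D(y')\le|y-y'|$. Hence $K\phi_\mp\lesssim D^{\beta-n}$, and \eqref{eq:scalar} gives $|\phi|\gtrsim D^\beta$. The gradient bound follows by differentiating \eqref{eq:scalar}.

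By \eqref{eq:mass}, the set $\{D\le cr\}$ fills a fraction $\lesssim c^\tau$ of $B(x,r/2)$. Color $1$ fills a fraction at least $\eta_1$ of that ball. This proves the last claim.
\end{proof}

\subsection{Blow-ups}
\begin{lemma}\label{la:blow}
Let $r_k\to0$, and let $z_k\in\{x_1=0\}$ satisfy $z_k\to0$ and $D(z_k)\lesssim r_k$. Then a subsequence of $r_k^{-\beta}\phi(z_k+r_k\,\cdot)$ converges locally uniformly to a function $\psi\ge\phi_0$. If $\psi=\phi_0$ at one point off the plane $\{x_1=0\}$, then $\psi\equiv\phi_0$.
\end{lemma}

\begin{proof}
Compactness follows from Lemma~\ref{la:bounds}. The complement of $V$ contributes $O(r_k^{n-\beta})$ to the rescaled potentials. So $|\psi|=(\Lambda/K\psi_\mp)^q$ on $\{\pm\psi>0\}$, and $\phi_0$ solves the same equation.

By \eqref{eq:touch}, $\psi_+\ge c(\phi_0)_+$ for some $c>0$. The equation gives $\psi_-\le c^{-q}(\phi_0)_-$, and then $\psi_+\ge c^{q^2}(\phi_0)_+$. Iterating, we obtain $\psi\ge\phi_0$.

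Equality at a point with $x_1>0$ forces $\psi_-\equiv(\phi_0)_-$, and then the equation gives $\psi\equiv\phi_0$. Equality at a point with $x_1<0$ forces $\psi_+\equiv(\phi_0)_+$. Then $\psi=\phi_0$ on $\{\psi<0\}$. This set is therefore open and closed in $\{x_1<0\}$, and again $\psi\equiv\phi_0$.
\end{proof}

\begin{proposition}\label{pr:flat}
There are a set $\mathcal K\subset\mathbb N$ of density one and points $z_k\to0$ with $D(z_k)\lesssim2^{-k}$, such that $2^{k\beta}\phi(z_k+2^{-k}\,\cdot)\to\phi_0$ locally uniformly as $k\to\infty$ in $\mathcal K$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction.} Put
\[
\eps(H):=H^{-\beta}\inf\{\phi(x)-\phi_0(x):\ x\in V,\ H\le|x_1|\le4H\}.
\]
Let $x$ be in this set with $\phi(x)\le\phi_0(x)+H^\beta$. Then $D(x)\lesssim H$, by Lemma~\ref{la:bounds} if $x\in\Omega_0$ and by \eqref{eq:touch} otherwise. Such points tend to $0$ as $H\to0$. Applying Lemma~\ref{la:blow} at their projections to $\{x_1=0\}$ shows two things. First,
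\begin{equation}\label{eq:onesided}
\phi-\phi_0\ge-\omega(|x_1|)\,|x_1|^\beta\quad\text{in }V,
\end{equation}
with a bounded nondecreasing function $\omega$ such that $\omega(0+)=0$. Second, along any sequence with $\eps(H)\to0$ we obtain the blow-up $\phi_0$. By a diagonal argument it is enough to prove, for each $c\in(0,1)$, that $\{k:\eps(2^{-k})\ge c\}$ has density zero.

Let $\cN(r)\ge1$ be the maximal cardinality of an $r$-separated subset of $\Gamma_r:=\Gamma\cap\{x_1\ge-r\}$. The sets $\Gamma_r$ shrink to $\{0\}$, and $\cN(r)\lesssim\cN(2r)$. We will find $R=2^J$, depending on $c$, such that
\begin{equation}\label{eq:count}
\cN(H/R)\le o(1)\,\cN(4H)\qquad\text{as }H\to0\text{ with }\eps(H)\ge c .
\end{equation}
This suffices. Along a residue class of $k$ modulo $J+2$, the nonnegative sequence $\log\cN(2^{-k})$ has increments bounded above. At the steps covered by \eqref{eq:count} the increments tend to $-\infty$. So those steps have density zero.

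\emph{Step 2. A reflected competitor.} Put $\delta:=H/R$ and let $t\in[0,2\delta]$. Let $\iota$ be the reflection in the plane $\{x_1=-t\}$, and let $h:=|x_1+t|$. Let $V_t\subset V$ be a ball of fixed radius centered at $-te_1$. On $V_t$ put $\phi^*:=-\phi\circ\iota$.

For $h\ge2H$ we have $\phi_0+\phi_0\circ\iota\ge-Ch^\beta/R$. So for $R$ large, $\eps(H)\ge c$ and \eqref{eq:onesided} give
\begin{equation}\label{eq:gap}
\phi-\phi^*\ge\begin{cases}cH^\beta&\text{if }2H\le h\le3H,\\-C\big(R^{-1}+\omega(2h)\big)h^\beta&\text{if }h\ge3H.\end{cases}
\end{equation}
Define
\[
W_t:=\{x\in V_t:\ h<2H,\ \phi<\phi^*\},\qquad P:=\phi_+-\phi^*_+,\qquad Q:=\phi_--\phi^*_- .
\]
The set $W_t$ is invariant under $\iota$, and $Q\ge0$ on it. For $x\in W_t$, one of $x,\iota x$ lies in $\Omega_1$. Hence $W_t$ is covered by $\cN(4H)$ balls of radius $CH$ centered on $\Gamma_{4H}$.

Replace $\phi$ by $\phi^*$ on $W_t$, with the color given by the sign. Choose the weights $g_{ij}$, $j\ge2$, optimally there. The part of $\frac12\cE$ affected by this change is
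\[
\iint\phi_+(x)\phi_-(y)\,dL+n\int_{V}b_i|\phi|^{-1/n}.
\]
In the double integral, the pairs in $W_t\times W_t$ give the same total as before, by reflection. The other pairs in $V_t\times V_t$ give the change
\[
-\int_{W_t}Q\,K\big[P\chi_{V_t\setminus W_t}\big],
\]
as one sees by reflecting those with $x\in W_t$. Pairs with a point outside $V_t$ add at most $C\int_{W_t}|\phi|\lesssim\cN(4H)H^{n+\beta}$. On $W_t$ we have $b_0,b_1=\Lambda+o(1)$, and $|\phi^*|^{-1/n}$ has the same integral as $|\phi|^{-1/n}$. By \eqref{eq:mass}, the single integral changes by $o(1)\cN(4H)H^{2\beta}$. Lemma~\ref{la:EL} now gives
\begin{equation}\label{eq:swap}
\int_{W_t}Q\,K\big[P\chi_{V_t\setminus W_t}\big]\le o(1)\,\cN(4H)H^{2\beta},
\end{equation}
uniformly in $t$.

\emph{Step 3. The gain.} We have $P\ge0$ on $\{h\le3H\}\setminus W_t$. On $\{2H\le x_1+t\le3H\}$ we have $P=\min\{\phi,\phi-\phi^*\}\ge cH^\beta$. By \eqref{eq:gap}, at points of $W_t$,
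\[
K\big[P\chi_{V_t\setminus W_t}\big]\ge c_2\,cH^{\beta-n}-C\int_{3H}^\infty\big(R^{-1}+\omega(2h)\big)h^{\beta-n-1}dh\ge\tfrac12c_2\,cH^{\beta-n},
\]
once $R$ is fixed large enough and $H$ is small.

Take a maximal $\delta$-separated subset of $\Gamma_\delta$. Within distance $\delta$ of each of its points, Lemma~\ref{la:bounds} gives a ball $B(y,c_1\delta)\subset\Omega_1$. These balls have bounded overlap, and $-2\delta\le y_1\le-c_1\delta$. If $|t+y_1|<c_1\delta/8$, then $\phi$ and $\phi\circ\iota$ are both negative on $B(y,c_1\delta/4)$. So this smaller ball lies in $W_t$, and on it $Q=|\phi|\gtrsim\delta^\beta$. Averaging over $t\in[0,2\delta]$, we find $t$ with $\int_{W_t}Q\gtrsim\cN(\delta)\delta^{n+\beta}$. Together with \eqref{eq:swap} this proves \eqref{eq:count}.
\end{proof}

\section{Gluing with a strict gain}\label{s:glue}

\begin{proposition}\label{pr:glue}
Let $\cP$ and $\cP'$ have finite energy and minimize $\cE$ in nonzero degrees. There is a weighted partition of degree $\deg\cP+\deg\cP'$ whose energy is strictly less than $\cE(\cP)+\cE(\cP')$.
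\end{proposition}

\begin{proof}
\emph{Step 1. Construction.} Normalize both partitions as in Section~\ref{s:flat}. Let $k\to\infty$ in the intersection of the two sets from Proposition~\ref{pr:flat}, and put $r:=2^{-k}$. The map
\[
I(x):=(x_1,-x_2,x_3,\dots,x_n)/|x|^2
\]
is an orientation preserving M\"obius map; here we use $n\ge2$. Let $\cP_k$ be the pull-back of $\cP$ under $x\mapsto z_k+rx$. Let $\cP_k'$ be the pull-back of $\cP'$ under $x\mapsto z_k'+rI(x)$. Their functions $\phi_k,\phi_k'$ satisfy
\[
r^{-\beta}\phi_k\to\operatorname{sign}(x_1)\,g,\quad r^{-\beta}\phi'_k\to\operatorname{sign}(x_1)\,h,\qquad g:=|x_1|^\beta,\quad h:=|x_1|^\beta|x|^{-2\beta}.
\]
On $\{|x|<c/r\}$ the partition $\cP_k$ has only the colors $0,1$, and $|\phi_k|\lesssim r^\beta(1+|x|)^\beta$. Outside this set,
\begin{equation}\label{eq:tail}
\int_{|x|\ge c/r}g_{ij}(x)\,|x|^{-2n}dx\lesssim r^n\qquad\text{for all weights of }\cP_k .
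\end{equation}
The same holds for $\cP'_k$ after applying $I$.

Let $B$ be the unit ball, and fix a large $M$. Let $\mathcal Q_k$ be $\cP_k$ outside $B$ and $\cP_k'$ inside $B$, with one modification. On $\{\frac12<|x|<2\}$ replace $|\phi|$ by
\[
\min\{|\phi|,\ Mr^\beta\dist(x,\partial B)^\beta\},
\]
and multiply the weights $g_{ij}$, $j\ge2$, by the common factor that restores the product constraint.

\emph{Step 2. The energy.} We estimate $\frac12r^{-2\beta}\big(\cE(\mathcal Q_k)-\cE(\cP)-\cE(\cP')\big)$, according to the colors of the two points. Let $B_+$ and $B^c_+$ be the parts of $B$ and of its complement in $\R^n_+:=\{x_1>0\}$. Let $\bar y$ be the reflection of $y$ in $\{x_1=0\}$, and put
\[
dL^*:=\frac{dx\,dy}{|x-\bar y|^{2n}},\qquad\varsigma:=\int_{\mathbb S^{n-1}_+}\omega_1^{-\tau}d\omega .
\]

\emph{Both colors at least $2$.} The new pairs contribute $O(r^{2n-2\beta})=o(1)$, by \eqref{eq:tail}. The other pairs are unchanged.

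\emph{Exactly one color at least $2$.} By \eqref{eq:norm}, the colors $j\ge2$ of $\cP_k$ create potentials $r^n(\Lambda+o(1))$ on $2B$. By \eqref{eq:EL} and \eqref{eq:scalar}, the weights $g_{ij}$, $i\le1<j$, equal $(1+o(1))|\phi|^{-1/n}$ on compact subsets of $\R^n\setminus\{0\}$. Estimates \eqref{eq:RH}, \eqref{eq:mass} and \eqref{eq:tail} give uniform integrability and control the tails. So replacing $\cP_k$ by $\cP'_k$ in $B$ changes these terms, in the limit, by $n\Lambda\int_B(h^{-1/n}-g^{-1/n})$. The colors $j\ge2$ of $\cP_k'$ give the same amount, by inversion. The total is
\begin{equation}\label{eq:source}
4n\Lambda\int_{B_+}x_1^{-\tau}\big(|x|^{2\tau}-1\big)dx=4n\Lambda\varsigma\Big(\frac1{n+\tau}-\frac1{n-\tau}\Big)=-\frac{4\Lambda\varsigma}{n+\tau}.
\end{equation}
The modification near $\partial B$ adds at most $CM^{-1/n}$, because $\dist(\cdot,\partial B)^{-\tau}$ is locally integrable.

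\emph{Colors $0$ and $1$.} The modification can only lower these terms. For the new pairs in $B^c\times B$, the normalized integrand is at most $M^2|x-y|^{-n-\tau}$ near $\partial B$. This is integrable over such pairs because $\tau<1$. Dominated convergence and \eqref{eq:tail} bound their contribution, in the limit, by
\[
2\iint_{B^c_+\times B_+}g(x)h(y)\,dL^*.
\]
We have removed the pairs of $\cP_k$ with a point in $B$, and the pairs of $\cP'_k$ with a point in $B^c$. By Fatou's lemma and inversion, each of these two families contributed in the limit at least
\[
\iint_{B^c_+\times B_+}g(x)g(y)\,dL^*+\iint_{B_+\times\R^n_+}g(x)g(y)\,dL^*.
\]
The last integral equals $\Lambda\int_{B_+}x_1^{-\tau}=\Lambda\varsigma/(2\beta)$.

Altogether, the upper limit of the normalized energy difference is at most
\begin{equation}\label{eq:total}
2\mathcal X-\Lambda\varsigma\Big(\frac1\beta+\frac4{n+\tau}\Big)+CM^{-1/n},\qquad\mathcal X:=\iint_{B^c_+\times B_+}g(x)\big(h(y)-g(y)\big)\,dL^* .
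\end{equation}

\emph{Step 3. The sign.} We claim that $\mathcal X<\Lambda\varsigma/\beta$. Consider the even function
\[
\mathsf k(t):=\iint_{\mathbb S^{n-1}_+\times\mathbb S^{n-1}_+}\frac{(\omega_1\omega_1')^\beta\,d\omega\,d\omega'}{(2\cosh t-2\,\omega\cdot\bar\omega')^n}.
\]
In polar coordinates, with $t=\log(|x|/|y|)$,
\[
\mathcal X=\int_0^\infty\Big(te^{\beta t}-\frac{\sinh\beta t}\beta\Big)\mathsf k(t)\,dt\le\int_0^\infty t\big(e^{\beta t}-e^{-\beta t}\big)\mathsf k(t)\,dt=\int_\R te^{\beta t}\,\mathsf k(t)\,dt .
\]
By the definition of $\Lambda$, the measure $(\Lambda\varsigma)^{-1}\omega_1^\beta y_1^\beta|\omega-\bar y|^{-2n}d\omega\,dy$ on $\mathbb S^{n-1}_+\times\R^n_+$ is a probability measure. With respect to it, the last integral equals $\Lambda\varsigma\,\EE\log|y|$.

The variables $\omega$ and $y/|y|$ have the same law, by symmetry of the kernel. So $\EE\log|y|=\EE\log(y_1/\omega_1)$. Integrating out the tangential variables shows that $y_1/\omega_1$ has density proportional to $t^\beta(1+t)^{-n-1}$ on $(0,\infty)$. Let $\Psi$ be the digamma function. Since $n-\beta>\beta$,
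\[
\EE\log|y|=\Psi(\beta+1)-\Psi(n-\beta)<\Psi(\beta+1)-\Psi(\beta)=\frac1\beta .
\]
This proves the claim. Finally, $\frac1\beta=\frac2{n-\tau}<\frac4{n+\tau}$, because $3\tau<n$. So \eqref{eq:total} is negative for large $M$. For large $k$ we get $\cE(\mathcal Q_k)<\cE(\cP)+\cE(\cP')$.

\emph{Step 4. The degree.} If $\nu_z(B)$ and $\nu_z(B^c)$ are both at least $\frac1{8N}$, then a fixed annulus $\{1/R<|x|<R\}$ has $\nu_z$-measure at least $1-\frac1{4N}$. For large $k$ this annulus has only two colors, so $z\notin Z(\mathcal Q_k)$. Thus $Z(\mathcal Q_k)$ lies in the union of the disjoint open sets $\{\nu_z(B)<\frac1{8N}\}$ and $\{\nu_z(B^c)<\frac1{8N}\}$.

For large $k$ the first set contains $Z(\cP_k)$, and on it the maps $U$ of $\mathcal Q_k$ and $\cP_k$ differ by less than $\frac1{4N}$. As in Lemma~\ref{la:EL}, this set contributes $\deg\cP$. In the same way the second set contributes $\deg\cP'$.
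\end{proof}

\section{Existence of $W^{s,\frac ns}(\Sn,\Sn)$-minimizers}\label{s:exist}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Fix $d\ne0$. By Theorem~\ref{th:MS} and Proposition~\ref{pr:upper}, every finite family of partitions $\mathcal Q^l$ of finite energy whose degrees add up to $d$ satisfies
\begin{equation}\label{eq:family}
\limsup_{s\to0}\ell^{-p}\#_sd\le\sum_{\deg\mathcal Q^l\ne0}\cE(\mathcal Q^l).
\end{equation}
The lower limit of $\ell^{-p}\#_sd$ is finite, by Proposition~\ref{pr:upper}. Apply Proposition~\ref{pr:compact} to smooth almost minimizers along a sequence realizing it. We obtain partitions $\cP^1,\dots,\cP^J$ of positive energy, with degrees adding up to $d$, and
\[
\sum_l\cE(\cP^l)\le\liminf_{s\to0}\ell^{-p}\#_sd .
\]
Comparison with \eqref{eq:family} shows that the limit exists and that this family has least total energy. It also shows that every $\cP^l$ has nonzero degree and is a minimizer in that degree. If $J\ge2$, Proposition~\ref{pr:glue} would lower the total energy. So $J=1$, which proves (1) and (2).

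Part (3) follows from (1) and Proposition~\ref{pr:glue}. For (4), approximate the $u_k$ by smooth maps and repeat the argument. Again $J=1$, and Proposition~\ref{pr:compact} gives the convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Constants minimize in degree zero, so let $d\ne0$. Suppose that $\#_{s_k}d$ is not attained for some sequence $s_k\to0$. By Theorem~\ref{th:MS} there are nonzero integers $d_k',d_k''$ with $d_k'+d_k''=d$ and
\[
\#_{s_k}d_k'+\#_{s_k}d_k''\le\#_{s_k}d+1\lesssim\ell^{n/s_k}.
\]
By Proposition~\ref{pr:compact}, applied to almost minimizers of degree $d'_k$, we may assume that $d'_k=a$ and $d_k''=b$ are constant. Divide by $\ell^{n/s_k}$ and use Theorem~\ref{th:limit}(2). We obtain $\mu_a+\mu_b\le\mu_{a+b}$, which contradicts Theorem~\ref{th:limit}(3).
\end{proof}

\end{document}
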